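# A Tight Time–Space Tradeoff for Connectivity in Monotone Circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

Directed $s$-$t$ connectivity on $n$ vertices can be decided in space $S$ and time $n^{O(1)}\cdot 2^{O(\log^2(n/S))}$ (Barnes–Buss–Ruzzo–Schieber'98). Whether this tradeoff can be improved is a long-standing question. We settle it for monotone circuits. For $16\log n\le S\le n$, the smallest monotone circuit of width $S$ for directed or undirected connectivity has size
$$2^{\Theta(\log n+\log^2(n/S))}.$$
Polynomial size is thus possible exactly when $S\ge n/2^{O(\sqrt{\log n})}$.

The lower bound follows from an explicit bound of the form $(k/S)^{\Omega(\log \ell)}$ for graphs with $\ell$ layers of $k$ vertices. It holds even if the registers store real numbers and each step applies an arbitrary monotone map. Since it needs no relation between $k$ and $\ell$, it also gives a space hierarchy: up to width $n^{1/3}$, every unbounded factor of additional width makes polynomial-size monotone circuits stronger.

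The proof carries the decomposition and densification scheme of Dörfler and Rogovskyy from monomials over to Boolean inputs.

## 1 Introduction

Directed connectivity has two classical algorithms. Breadth-first search takes polynomial time and linear space, while Savitch's algorithm [Sav70] takes space $O(\log^2 n)$ and time $n^{O(\log n)}$. Barnes, Buss, Ruzzo and Schieber [BBRS98] interpolated between the two, reaching polynomial time in space $n/2^{\Theta(\sqrt{\log n})}$. Whether polynomial time is possible in much less space is one of the basic questions on space-bounded computation, see [Wig92].

A negative answer for general machines would separate $\mathsf L$ from $\mathsf{NL}$, so lower bounds have been sought in restricted models. Tompa [Tom82] showed that two particular monotone circuits, repeated squaring and Warshall's algorithm, cannot be evaluated in polynomial time and sublinear space. Cook and Rackoff [CR80] and Poon [Poo93] introduced automata that move pebbles along the graph. For Poon's NNJAGs, Edmonds, Poon and Achlioptas [EPA99] matched the bound of [BBRS98] when $S\le n^{1-\delta}$. For larger $S$, which includes the threshold for polynomial time, their exponent loses a factor of $\log\log n$.

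The other standard restricted model is the class of *all* monotone circuits, with width as the measure of space. Karchmer and Wigderson [KW90] proved that connectivity needs monotone depth $\Omega(\log^2 n)$, and Johannsen [Joh98] extended this to real gates. Potechin [Pot17] proved a size bound of $n^{\Omega(\log n)}$ for monotone switching networks.

Closest to our work, Grigni and Sipser [GS92] observed that the argument of [KW90] tolerates AND gates of large fan-in. Together with a binary search over time, that argument gives size $n^{\Omega(\log n)}$ for width $n^{\delta}$, where $\delta>0$ is a small constant. We do not claim this case as new. The argument loses powers of $n$, however, and so does not reach the range $S=n^{1-o(1)}$ in which the algorithm of [BBRS98] runs in polynomial time.

Recently, Dörfler and Rogovskyy [DR26] proved a width hierarchy for monotone *algebraic* branching programs. They decompose a narrow program into few simpler ones, one of which must produce a noticeable fraction of the monomials. They then project to a block of layers on which this fraction is large again, and repeat. They do not consider Boolean computation, where there are no monomials to count.

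### 1.1 Our Contributions

We adapt the scheme of [DR26] to Boolean inputs and determine the monotone tradeoff for connectivity up to the constant in the exponent. The table compares the bounds. Our results say nothing about computation with negations.

| Model | Lower bound on time | Range |
|---|---|---|
| Repeated squaring [Tom82] | superpolynomial | $S=o(n)$ |
| NNJAG [EPA99] | $2^{\Omega(\log^2(n/S))}$ | $S\le n^{1-\delta}$ |
| NNJAG [EPA99] | $2^{\Omega(\log^2(n/S)/\log\log n)}$ | larger $S$ |
| Monotone circuits, via [KW90, GS92] | $n^{\Omega(\log n)}$ | $S\le n^{\delta}$, small $\delta$ |
| **Monotone programs (Corollary 4.7)** | $2^{\Omega(\log^2(n/S))}$ | **all $S\le n$** |

**A Lower Bound for All Widths.** A monotone program with $S$ real registers needs $(k/S)^{\Omega(\log\ell)}$ steps on graphs with $\ell\ge 9$ layers of $k\ge 2^{19}S$ vertices (Theorem 4.6). The bound also holds for undirected connectivity, which with negations is in logarithmic space [Rei08].

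**Other Monotone Models.** The bound carries over to randomized programs, to $(\min,+)$ circuits for shortest paths and to monotone arithmetic circuits. The same proof determines the depth of circuits with AND gates of large fan-in (Section 5).

**A Monotone Space Hierarchy.** If $S'(n)/S(n)\to\infty$ and $S'(n)\le n^{1/3}$, then polynomial-size monotone circuits of width $S'$ are stronger than those of width $S$ (Corollary 6.1).

**A Matching Upper Bound.** The algorithm of [BBRS98] stores lists of vertices that depend on the input, so it is not a monotone circuit. We give a monotone version with the same tradeoff (Theorem 7.3).

## 2 Preliminaries

### 2.1 Basic Notions

Logarithms are to base $2$ unless indicated otherwise, and vectors are compared coordinatewise. The *density* of a subset of a finite set is the fraction of elements it contains.

For a string $Z$ of $m$ random bits, the *deficit* of $Z$ given $Z'$ is $D(Z\mid Z')=m-H(Z\mid Z')\ge 0$, where $H$ is Shannon entropy. The chain rule and subadditivity of entropy give
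$$D(Z_1,Z_2)=D(Z_1)+D(Z_2\mid Z_1),\qquad \sum_j D(Z_j\mid Z')\le D(Z_1,\dots,Z_q\mid Z').$$
Moreover, $Z$ takes at least $2^{m-D(Z)}$ values.

### 2.2 Monotone Circuits and Programs

A *monotone circuit* is a sequence of instructions $r\leftarrow u\wedge v$ or $r\leftarrow u\vee v$. Here $r$ is a register, and $u,v$ are registers, input variables or constants. Its *size* is the number of instructions and its *width* is the number of registers. Inputs may be read any number of times. This agrees with the width of layered circuits, up to a constant factor in width and a polynomial in size.

We prove the lower bound in a stronger model.

**Definition 2.1.** A *monotone program* has $S$ real registers with fixed initial contents and runs for $T$ steps. Step $\tau$ reads at most one input bit, at a position fixed in advance. It then replaces the contents of all registers using a map $\varphi_\tau:\mathbb R^S\times\{0,1\}\to\mathbb R^S$ that is nondecreasing in every argument. We write $R_\tau(G)\in\mathbb R^S$ for the contents after step $\tau$ on input $G$. The output is the first coordinate of $R_T(G)$.

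A program *computes* a Boolean function if its output on every $1$-input is larger than its output on every $0$-input. A monotone circuit of width $S$ and size $T$ gives a program with $S+1$ registers and at most $2T$ steps, where the extra register buffers an input. The same holds for the monotone real circuits of [Pud97], whose gates are arbitrary nondecreasing functions of two reals.

### 2.3 Connectivity

The function $\mathrm{STCON}_n$ has one variable for each possible edge of a directed graph on $n$ vertices. It is $1$ if there is a path from $s$ to $t$. Its undirected version is $\mathrm{USTCON}_n$.

A *$(k,\ell)$-layered graph* consists of $s$, $t$ and $\ell$ layers of $k$ vertices each. Edges may lead from $s$ to layer $1$, from layer $i$ to layer $i+1$, and from layer $\ell$ to $t$. Such a graph is *positive* if it has a directed $s$-$t$ path. It is *negative* if it has no $s$-$t$ path even when directions are ignored.

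A program *solves $(k,\ell)$-connectivity* if its output on every positive graph is larger than its output on every negative graph. For $n\ge k\ell+2$, setting inputs to $0$ turns a program for $\mathrm{STCON}_n$ or $\mathrm{USTCON}_n$ into one that solves $(k,\ell)$-connectivity.

## 3 Proof Overview

We run the program on single paths, which are positive, and on graphs defined by two-colourings of the vertices, which are negative. At the start the registers agree on all inputs. At the end some register is larger on the path than on the colouring. We maintain a set $A$ of paths and a set $B$ of colourings for which this change happens within a common time window. If the window is a single step, all paths in $A$ share an edge, so $A$ is sparse.

As in [DR26], we alternate between two operations.

*Decomposition* halves the window. Only $S$ registers cross its midpoint. We show that this lets us choose one half while keeping a quarter of $A$ and a $2^{-3S}$ fraction of $B$ (Lemma 4.3). Binary search over time is a familiar tool for space bounds, see [HN12]. Unequal accounting for the two sides is familiar from asymmetric communication complexity [MNSW98].

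*Densification* repairs the loss by passing to a block of layers (Lemma 4.5). In [DR26], the variables outside the block are simply set to $1$. Here we must ensure that outside the block, *every* remaining path has the right colours under *every* remaining colouring. Following [KW90], we achieve this by confining the paths to a random set of correctly coloured vertices. Raising a density to its square root by discarding layers also goes back to [KW90], and appears in [GS95].

The main new point is that our densification roughly takes the square root of *both* densities, and that its hypothesis does not involve the number of layers. Neither loss accumulates over the rounds. Each round can therefore shrink the window by a factor $(k/S)^{\Omega(1)}$, and there are $\Omega(\log\ell)$ rounds.

## 4 The Tradeoff

Fix a monotone program with $S$ registers and $T$ steps that solves $(k,\ell)$-connectivity.

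### 4.1 Simplification

Deleting vertices reduces $k$, and fixing a path through the last layers to $t$ reduces $\ell$. Both amount to fixing inputs. We may therefore assume that $k=16h$ and $\ell=9^r$.

Identify each layer with $V=\mathbb Z_h\times\mathbb Z_8\times\{0,1\}$. The first coordinate of a vertex is its *group*. We use two kinds of input.

- A *path* is a tuple $x\in V^\ell$. It stands for the graph consisting of the single path $s,x_1,\dots,x_\ell,t$.
- A *colouring* is a string $y\in\{0,1\}^{[\ell]\times\mathbb Z_h\times\mathbb Z_8}$. It gives the vertex $(g,u,c)$ of layer $i$ the colour $y_{i,g,u}\oplus c$. The colour of $s$ is $1$ and that of $t$ is $0$. It stands for the graph of all permitted edges whose ends have equal colours.

Paths are positive and colourings are negative. We write $x_I$ and $y_I$ for restrictions to a set $I$ of layers.

**Definition 4.1.** Let $I\subseteq[\ell]$ be a nonempty interval. An *$(I,a,b)$-rectangle* is a pair $(A,B)$ of a set of paths and a set of colourings with the following properties.

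1. For all $x\in A$ and $y\in B$, the vertex $x_i$ has colour $1$ if $i$ is left of $I$, and colour $0$ if $i$ is right of $I$.
2. Restriction to $I$ is injective on $A$ and on $B$.
3. $|A|\ge 2^{-a}|V|^{|I|}$ and $|B|\ge 2^{-b}\,2^{8h|I|}$.

The rectangle is *resolved in the window $(\sigma,\tau]$* if all $x\in A$ and $y\in B$ satisfy
$$R_\sigma(x)\le R_\sigma(y)\quad\text{and}\quad R_\tau(x)\not\le R_\tau(y).$$

A *subrectangle* is a pair of subsets of $A$ and $B$. It is resolved in any window in which $(A,B)$ is. The set of all paths and the set of all colourings form an $([\ell],0,0)$-rectangle resolved in $(0,T]$.

### 4.2 Windows of One Step

We begin with the case that will end the induction.

**Lemma 4.2.** If an $(I,a,b)$-rectangle is resolved in a window of length $1$, then $2^a\ge k$.

*Proof.* By monotonicity of the step, it must read an edge $e$ that is present in every $x\in A$ and absent from every $y\in B$. The ends of $e$ thus lie on $x$ and have different colours under $y$. By property 1, one of them lies in a layer of $I$. All paths in $A$ pass through this vertex, so property 2 gives $|A|\le |V|^{|I|}/k$. ∎

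### 4.3 Time-Reduction

With Boolean registers, we could fix the contents at the midpoint to their most common value on $B$. For real registers, we instead record approximately where these contents fall among the values taken on $A$.

**Lemma 4.3 (Decomposition Lemma).** An $(I,a,b)$-rectangle resolved in a window of length $L$ contains an $(I,a+2,b+3S)$-rectangle resolved in a window of length at most $\lceil L/2\rceil$.

*Proof.* We may assume $L\ge2$. Let $(\sigma,\tau]$ be the window and $\mu=\lfloor(\sigma+\tau)/2\rfloor$. Write $R^j$ for the $j$-th coordinate of $R_\mu$, and let $m=\lceil |A|/(2S)\rceil$.

For $y\in B$, consider the following procedure. Initially all paths in $A$ are *active*. For $j=1,\dots,S$:

- List the active paths by decreasing $R^j(x)$, breaking ties in a fixed way. Those with $R^j(x)>R^j(y)$ form an initial segment. Let $q_j$ be its length and $n_j=\lfloor q_j/m\rfloor$.
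- Declare the first $n_jm$ paths *caught*. Declare the next $m-1$ paths *discarded*, or all the remaining ones if there are fewer. The others stay active.

Every caught path satisfies $R_\mu(x)\not\le R_\mu(y)$. Since $q_j\le n_jm+m-1$ for all $j$, every path that stays active to the end satisfies $R_\mu(x)\le R_\mu(y)$. At most $S(m-1)<|A|/2$ paths are discarded.

The resulting partition of $A$ depends on $y$ only through $(n_1,\dots,n_S)$. We have $\sum_j n_j\le |A|/m\le 2S$, so there are at most $\binom{3S}{S}\le 2^{3S}$ such sequences. Let $B'$ be the set of colourings with the most common sequence.

For this sequence, either the caught paths or the active paths form a set $A'$ of size at least $|A|/4$. In the first case $(A',B')$ is resolved in $(\sigma,\mu]$, and in the second case in $(\mu,\tau]$. ∎

### 4.4 Densification

Lemma 4.3 alone can be applied only $O(\log k)$ times before the bound on $|A|$ becomes too weak for Lemma 4.2. We now show how to recover density.

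Let $U$ be a nonempty set of layers. A *selector* $w$ on $U$ picks one vertex $(g,w_{i,g})$ from every group $g$ of every layer $i\in U$, where $w_{i,g}\in\mathbb Z_8\times\{0,1\}$. It *contains* a tuple $x\in V^U$ if it picks $x_i$ for all $i\in U$. The next bound is independent of $|U|$.

**Lemma 4.4.** Let $F\subseteq V^U$ have density at least $\gamma$. A uniformly random selector contains no element of $F$ with probability at most $e^{-\gamma h}$.

*Proof.* For $\mathbf g\in\mathbb Z_h^U$, let $\gamma_{\mathbf g}$ be the density of $F$ among the tuples whose sequence of groups is $\mathbf g$. Write $\mathbf g+j$ for the result of adding $j\in\mathbb Z_h$ to every coordinate. The average of the $\gamma_{\mathbf g}$ is at least $\gamma$, so some $\mathbf g$ satisfies $\sum_{j}\gamma_{\mathbf g+j}\ge\gamma h$.

For each $j$, the selector contains exactly one tuple with groups $\mathbf g+j$, and this tuple is uniform among those. The $h$ tuples depend on disjoint entries of $w$ and are therefore independent. All of them avoid $F$ with probability $\prod_j(1-\gamma_{\mathbf g+j})\le e^{-\gamma h}$. ∎

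**Lemma 4.5 (Densification Lemma).** Suppose that $9$ divides $|I|$ and that $h\ge 18\cdot 2^a(b+3)$. Then every $(I,a,b)$-rectangle contains a $\left(J,\frac{a+3}{2},\frac b2\right)$-rectangle for some interval $J\subseteq I$ with $|J|=|I|/9$.

*Proof.* By property 2, we may identify the elements of $A$ and $B$ with their restrictions to $I$. Split $I$ into intervals $I_1,\dots,I_9$ of equal length, and let $\alpha=2^{-a}$. Let $y$ be uniformly distributed on $B$, so that $D(y_I)\le b$.

*Choosing the block.* Call $\xi\in V^{I_j}$ *popular* if its set of extensions
$$\{x'\in V^{I\setminus I_j}:(\xi,x')\in A\}$$
has density at least $\alpha/18$. Let $\rho_j$ be the density of the popular tuples in $V^{I_j}$.

For each $j$, the paths in $A$ whose $j$-th block is not popular have density at most $\alpha/18$ in $V^I$. Hence the paths in $A$ with nine popular blocks have density at least $\alpha/2$, and $\prod_j\rho_j\ge 2^{-(a+1)}$. It follows that at most one $j$ has $\rho_j<2^{-(a+1)/2}$.

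Similarly, $\sum_jD(y_{I_j})\le b$, so at most seven $j$ have $D(y_{I_j})>b/8$. Thus some block $J=I_j$ satisfies
$$\rho_j\ge 2^{-(a+1)/2}\qquad\text{and}\qquad D(y_J)\le b/8. \tag{4.1}$$

*Choosing a selector.* Let $U=I\setminus J$. For $i\in U$, put $z_i=1$ if $i$ is left of $J$, and $z_i=0$ otherwise. Choose $u\in\mathbb Z_8^{U\times\mathbb Z_h}$ uniformly and independently of $y$, and let $y[u]$ be the string of the bits $y_{i,g,u_{i,g}}$. Define a selector on $U$ by
$$w_{i,g}=\left(u_{i,g},\ y_{i,g,u_{i,g}}\oplus z_i\right).$$
Every vertex that $w$ picks in layer $i$ has colour $z_i$ under $y$. The selector $w$ and the pair $(u,y[u])$ determine each other.

*Many paths survive.* If $y_I$ were uniform on all strings, then $w$ would be a uniform selector. Since $B$ has density at least $2^{-b}$, every event concerning $w$ is at most $2^b$ times as likely as for a uniform selector. By Lemma 4.4, a fixed popular $\xi\in V^J$ has no extension contained in $w$ with probability at most
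$$2^be^{-\alpha h/18}\le 2^be^{-(b+3)}\le \tfrac18 .$$
By Markov's inequality, the following holds with probability at least $3/4$:

> (i) At least half of the popular tuples in $V^J$ have an extension contained in $w$.

*Many colourings survive.* We use a simple case of Shearer's inequality [CGFS86]. For fixed $u$, the eight strings $y[u],y[u+1],\dots,y[u+7]$ partition the bits of $y_U$. Hence
$$\sum_{c\in\mathbb Z_8}D(y[u+c]\mid y_J)\le D(y_U\mid y_J)\le b .$$
The average of $D(y[u]\mid y_J)$ over all $u$ is therefore at most $b/8$. For each fixed $u$, the chain rule gives
$$D(y_J\mid y[u])\le D(y_J,y[u])=D(y_J)+D(y[u]\mid y_J).$$
Averaging over $u$ and using (4.1), we obtain $D(y_J\mid w)\le b/4$. Deficits are nonnegative, so Markov's inequality shows that the following holds with probability at least $1/2$:

> (ii) Conditioned on the value of $w$, the deficit of $y_J$ is at most $b/2$.

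*The new rectangle.* Fix a value of $w$ that has positive probability and satisfies (i) and (ii).

For each popular $\xi$ as in (i), put into $A'$ one path of $A$ that equals $\xi$ on $J$ and is contained in $w$ on $U$. By (4.1),
$$|A'|\ge 2^{-(a+3)/2}\,|V|^{|J|}.$$
For each value that $y_J$ can take given $w$, put into $B'$ one colouring of $B$ that has this restriction and is consistent with $w$. By (ii),
$$|B'|\ge 2^{-b/2}\,2^{8h|J|}.$$

Properties 2 and 3 hold by construction. Property 1 is inherited for the layers outside $I$. For $i\in U$, every $x\in A'$ uses a vertex picked by $w$, and that vertex has colour $z_i$ under every $y\in B'$. ∎

### 4.5 Putting the Pieces Together

**Theorem 4.6.** Let $p\ge1$ be an integer and $k\ge 2^{5p+14}S$. Every monotone program with $S$ registers that solves $(k,\ell)$-connectivity has more than
$$2^{\,p\lfloor\log_9\ell\rfloor}$$
steps. In particular, it has $(k/S)^{\Omega(\log\ell)}$ steps whenever $k\ge2^{19}S$ and $\ell\ge9$, with an absolute constant in the exponent.

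*Proof.* Let $r=\lfloor\log_9\ell\rfloor$ and $h=2^{5p+10}S$. As in Section 4.1, we may assume that $k=16h$ and $\ell=9^r$. Suppose that $T\le2^{pr}$.

We claim that for $i=0,\dots,r$ there is an $(I,\,2p+3,\,3Sp)$-rectangle with $|I|=9^{r-i}$ that is resolved in a window of length at most $2^{p(r-i)}$. For $i=0$, take all paths and all colourings.

Given the rectangle for some $i<r$, apply Lemma 4.3 $p$ times. This gives an $(I,\,4p+3,\,6Sp)$-rectangle resolved in a window of length at most $2^{p(r-i-1)}$. Since $p\le2^{p-1}$,
$$18\cdot2^{4p+3}(6Sp+3)\le 1296\,p\,2^{4p}S\le 648\cdot2^{5p}S\le h .$$
So Lemma 4.5 applies. It returns a $(J,\,2p+3,\,3Sp)$-subrectangle with $|J|=|I|/9$, which is resolved in the same window. This proves the claim.

For $i=r$ the window has length $1$, since no rectangle is resolved in an empty window. Lemma 4.2 then gives $2^{2p+3}\ge k$, a contradiction.

For the last statement, take $p=\lfloor(\log(k/S)-14)/5\rfloor$. ∎

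We now return to general graphs.

**Corollary 4.7.** Let $n\ge4$ and $1\le S\le n$. Every monotone program with $S$ registers for $\mathrm{STCON}_n$ or $\mathrm{USTCON}_n$ has $2^{\Omega(\log n+\log^2(n/S))}$ steps.

*Proof.* Both functions depend on all $n-1$ edges leaving $s$, so $T\ge n-1$. This suffices if $K=n/S$ is below any fixed constant. For larger $K$, let $\ell=\lfloor\sqrt K\rfloor$ and $k=\lfloor(n-2)/\ell\rfloor$. Then $k/S\ge\sqrt K/2$, and Theorem 4.6 gives $\log T=\Omega(\log^2K)$. ∎

## 5 Connections to Other Monotone Models

Real registers allow us to treat several other models at little cost. The first are the circuits that express dynamic programming algorithms such as Bellman–Ford. Their width is again the number of registers.

**Corollary 5.1.**

1. A $(\min,+)$ circuit of width $S\le n$ that computes the $s$-$t$ distance in $n$-vertex graphs with nonnegative weights has size $2^{\Omega(\log^2(n/S))}$.
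2. Let $k\ge2^{20}S$ and $\ell\ge9$. A monotone arithmetic circuit of width $S$ for the $(1,1)$ entry of a product of $\ell+1$ generic $k\times k$ matrices has size $(k/S)^{\Omega(\log\ell)}$.

*Proof.* For the first part, give present edges weight $0$ and absent edges weight $1$, and negate all values. The gates become $\max$ and $+$, which are nondecreasing. The output is $0$ if there is an $s$-$t$ path and at most $-1$ otherwise. Now apply Corollary 4.7.

For the second part, the circuit counts the $s$-$t$ paths of a $(k,\ell)$-layered graph. All its values are nonnegative, so we may replace each operand $v$ by $\max(v,0)$. The gates are then nondecreasing, and Theorem 4.6 applies. ∎

A *randomized* monotone program is a distribution over monotone programs with outputs in $\{0,1\}$ that errs with probability at most $1/3$ on each input.

**Corollary 5.2.** A randomized monotone program with $S<n$ registers for $\mathrm{STCON}_n$ or $\mathrm{USTCON}_n$ has $2^{\Omega(\log^2(n/S))}/O(n^2)$ steps in the worst case.

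*Proof.* We follow [Adl78]. By Hoeffding's inequality and a union bound over all graphs, there are $O(n^2)$ programs in the support whose majority vote is always correct. Run them one after another and add their outputs in one further register. This is a monotone program, so Corollary 4.7 applies. ∎

Our argument also sharpens the observation of [GS92] on large AND gates. The resulting bound is tight up to a constant factor and an additive $O(\log k)$.

**Proposition 5.3.** Let $k\ge2^{19}S$ and $\ell\ge9$. Consider monotone circuits of any width whose OR gates have fan-in $2$ and whose AND gates have fan-in at most $2^S$. Solving $(k,\ell)$-connectivity requires depth $\Omega(\log\ell\cdot\log(k/S))$, and depth $O(\log\ell\cdot\log(k/S)+\log k)$ suffices.

*Proof.* Say that a gate resolves $(A,B)$ if it is $1$ on all of $A$ and $0$ on all of $B$. If an OR gate does so, one of its children resolves a subrectangle that keeps half of $A$ and all of $B$. If an AND gate does so, one of its children resolves a subrectangle that keeps all of $A$ and a $2^{-S}$ fraction of $B$.

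Descending one level therefore costs no more than one application of Lemma 4.3. If an input resolves an $(I,a,b)$-rectangle, then $2^a\ge k$ as in Lemma 4.2. The proof of Theorem 4.6 now shows that the depth exceeds $p\lfloor\log_9\ell\rfloor$.

For the upper bound we use the correspondence of [KW90] between monotone circuits and protocols. Alice holds an $s$-$t$ path and Bob holds a graph without one. They must find an edge of the path that Bob's graph lacks. Each bit sent by Alice corresponds to a binary OR gate, and each $S$-bit message from Bob to an AND gate of fan-in at most $2^S$.

Bob colours a vertex $1$ if it is reachable from $s$ in his graph. The players use binary search to find an edge of the path that leads from colour $1$ to colour $0$. To test a layer, they split it into $\lceil k/S\rceil$ parts of size at most $S$. Alice names the part containing her vertex, Bob sends its colours, and Alice announces the colour of her vertex. After $O(\log\ell)$ tests, she names the edge with $O(\log k)$ bits. ∎

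## 6 Separations Between Widths

Let $\mathsf{mWIDTH}[S]$ be the class of families $(f_n)$ of $n$-variable functions that, for all large $n$, have monotone circuits of polynomial size and width at most $S(n)$. Theorem 4.6 allows the number of layers to exceed their size by any amount, which lets us separate widths that are very close.

**Corollary 6.1.** If $S'(n)/S(n)\to\infty$ and $S'(n)\le n^{1/3}$, then $\mathsf{mWIDTH}[S]\subsetneq\mathsf{mWIDTH}[S']$.

*Proof.* Let $k=\lfloor(S'(n)-1)/2\rfloor$ and $\ell=\lfloor n^{1/3}\rfloor$. Let $f_n$ be directed connectivity on $(k,\ell)$-layered graphs, which has at most $n$ variables. Computing the reachable vertices layer by layer takes $2k+1$ registers and $O(\ell k^2)$ instructions. By Theorem 4.6, width $S(n)$ requires size $(k/S(n))^{\Omega(\log n)}=n^{\omega(1)}$. ∎

In particular, the monotone analogues $\mathsf{mWIDTH}[O(\log^i n)]$ of the classes $\mathsf{SC}^i$ form a strict hierarchy.

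Monotone logarithmic space has been defined both by circuits of logarithmic width and by switching networks of polynomial size, see [Pot17, Remark 1.1]. The function $\mathrm{USTCON}_n$ has a monotone switching network with $n$ nodes, namely the complete graph. By Corollary 4.7, simulating such networks by polynomial-size monotone circuits can require width $n/2^{O(\sqrt{\log n})}$.

## 7 Deciding Connectivity by Narrow Monotone Circuits

It remains to show that Corollary 4.7 is tight. We use the recursion of [BBRS98] for short paths. For long paths, we replace their partial breadth-first search by fixed sets of landmarks, an idea of Ullman and Yannakakis [UY91].

**Lemma 7.1.** Let $d\ge0$, $K\ge1$ and $m=\lceil n/K\rceil$. For fixed vertices $u$ and $v$, a monotone circuit of width $(d+2)m+1$ and size $O((3K)^dn^2)$ decides whether $v$ is within distance $2^d$ of $u$.

*Proof.* Split the vertices into $K$ parts of size at most $m$, and treat all loops as present. We define a procedure $P_d(i,j)$. It receives a read-only vector of $m$ registers that marks a subset of part $i$. It ORs into an output vector the vertices of part $j$ that are within distance $2^d$ of this subset.

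The procedure $P_0(i,j)$ goes through all pairs of vertices, using $2m^2$ instructions and one scratch register. For $d\ge1$, the procedure $P_d(i,j)$ goes through all parts $i'$. For each, it clears an intermediate vector, calls $P_{d-1}(i,i')$ from the input to that vector, and calls $P_{d-1}(i',j)$ from that vector to the output. This is correct because the midpoint of any walk lies in some part.

Each level of the recursion needs one intermediate vector. The sizes satisfy $t_d\le K(2t_{d-1}+m)\le3Kt_{d-1}$. Finally, we call $P_d$ on the vector that marks only $u$. ∎

**Lemma 7.2.** Let $1\le L\le n$ and $\eta=2+\lceil(n/L)\ln(2n)\rceil$. There are $\lceil n\log n\rceil$ sets of vertices, each of size at most $\eta$ and containing $s$ and $t$, with the following property. For every simple $s$-$t$ path, one of the sets meets every run of $L$ consecutive vertices of the path.

*Proof.* Form a set from $s$, $t$ and $\eta-2$ independent uniform vertices. It misses a given run with probability at most $(1-L/n)^{\eta-2}\le1/(2n)$. It therefore works for a given path with probability at least $1/2$. There are fewer than $n^n$ simple paths, so $\lceil n\log n\rceil$ independent sets cover all of them with positive probability. ∎

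**Theorem 7.3.** For $16\log n\le S\le n$, both $\mathrm{STCON}_n$ and $\mathrm{USTCON}_n$ have monotone circuits of width $S$ and size $n^{O(1)}\cdot2^{O(\log^2(n/S))}$.

*Proof.* It suffices to treat directed graphs. Let $d=\lceil\log(8(n/S)\log n)\rceil$ and $K=L=2^d$. Note that $d\le\log n$.

We process the sets $H$ from Lemma 7.2 one at a time. For each we keep a register $r_v$ for every $v\in H$, where initially only $r_s$ is $1$. We sweep $\eta$ times over all pairs $u,v\in H$ and execute
$$r_v\leftarrow r_v\vee\left(r_u\wedge[\,v\text{ is within distance }L\text{ of }u\,]\right),$$
evaluating the bracket by Lemma 7.1. We then OR $r_t$ into the output register.

Only vertices reachable from $s$ are ever marked. Conversely, if there is an $s$-$t$ path, then for some $H$ the successive vertices of $H$ on it are at distance at most $L$. For this $H$ the vertex $t$ gets marked.

The width is at most $\eta+(d+2)m+2$. We have $\eta\le S/4+3$ and
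$$(d+2)m\le2\log n\cdot\left(\frac{S}{8\log n}+1\right)\le\frac{3S}{8},$$
so the width is at most $S$. The size is $n^{O(1)}(3K)^d=n^{O(1)}2^{O(d^2)}$. Since $d\le\log(n/S)+\log\log n+4$, we have $d^2=O(\log^2(n/S)+\log n)$. ∎

Together with Corollary 4.7, this determines the tradeoff.

**Corollary 7.4.** For $16\log n\le S\le n$, the minimum size of a monotone circuit of width $S$ for $\mathrm{STCON}_n$ or $\mathrm{USTCON}_n$ is $2^{\Theta(\log n+\log^2(n/S))}$. It is polynomial in $n$ if and only if $S\ge n/2^{O(\sqrt{\log n})}$.

## 8 AI Methodology

This paper was written by an AI system and has not been checked by a referee or a proof assistant. The descriptions of older work were not all compared with the original papers. No proof depends on them, apart from the standard correspondence of [KW90] used for the upper bound in Proposition 5.3.
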